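\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\sL}{\mathscr L}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\circum}{L_{\max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Po}{\operatorname{Po}}
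\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Sout}{\Sigma_{\mathrm{out}}}

\begin{document}

\title[Cycle lengths up to the circumference]{Cycle lengths up to the circumference\\ in sparse random graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting structure of the set of cycle lengths in the random graph $\cG(n,c/n)$ and the random digraph $\cD(n,c/n)$ for every fixed $c>1$. With high probability, all lengths from an arbitrarily slowly growing $\omega_n$ up to the length $\circum$ of a longest cycle are present. Hence the probability of seeing every length from a fixed $\ell$ to $\circum$ converges to an explicit product. Alon, Krivelevich and Lubetzky had proved this with $(1-\epsilon)\circum$ in place of $\circum$, for almost every sufficiently large $c$. The full range was known for undirected graphs with $c\geq20$, by work of Anastos. Our proof combines linear programming duality with a symmetry argument and a bound on codes with a forbidden distance.
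\end{abstract}

\maketitle

\section{Introduction}

For a graph or digraph $G$, let $\sL(G)$ be the set of lengths of its cycles, and let $\circum(G)$, the circumference, be the largest of them. Paths and cycles in digraphs are directed unless stated otherwise. We consider the binomial random graph $\cG(n,p)$ and the binomial random digraph $\cD(n,p)$ in the supercritical regime $np\to c>1$, where the circumference is linear in $n$.

For fixed $k\geq 3$, the number of $k$-cycles is asymptotically Poisson, with mean $\mu_k=c^k/(2k)$ in $\cG(n,p)$ and $\mu_k=c^k/k$ in $\cD(n,p)$. So each short length is missing with positive probability. If this is the only source of gaps in $\sL(G)$, then the probability that no length between $\ell$ and $\circum(G)$ is missing should tend to
\[
\theta_\ell:=\prod_{k\geq\ell}\big(1-e^{-\mu_k}\big).
\]
Alon, Krivelevich and Lubetzky~\cite[Thm.~2]{AKL} obtained this limit under three restrictions: $c$ exceeds a large constant, $c$ avoids a null set, and the lengths above $(1-\epsilon)\circum(G)$ are disregarded. We remove all three, in both models. (Write $\llb a,b\rrb=[a,b]\cap\mathbb Z$ and $[m]=\llb1,m\rrb$; \emph{w.h.p.} means with probability tending to $1$.)

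\begin{maintheorem}\label{thm:main}
Fix $c>1$, and let $G\sim\cG(n,p)$ or $G\sim\cD(n,p)$, where $np\to c$. For every sequence $\omega_n\to\infty$, w.h.p.\ $\llb\omega_n,\circum(G)\rrb\subset\sL(G)$. Moreover, for every fixed $\ell\geq3$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\P\big(\llb\ell,\circum(G)\rrb\subset\sL(G)\big)=\theta_\ell\,.
\end{equation}
\end{maintheorem}

The theorem identifies the law of the set of missing lengths. Recall that a graph is \emph{weakly pancyclic} if $\sL(G)$ is an interval of integers.

\begin{maincorollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, the set $\llb3,\circum(G)\rrb\setminus\sL(G)$ converges in total variation to the finite random set that contains each $k\geq3$ independently with probability $e^{-\mu_k}$. In particular, for every $c>1$,
\[
\lim_{n\to\infty}\P\big(\cG(n,c/n)\text{ is weakly pancyclic}\big)=\sum_{g\geq3}\theta_g\prod_{k=3}^{g-1}e^{-\mu_k}\,.
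\]
\end{maincorollary}

\begin{remark}
The difficulty is at the top of the range. Sprinkling new edges over a long cycle creates many lengths, but it also raises the circumference. It therefore does not show even that $\circum(G)-1\in\sL(G)$.
\end{remark}

\begin{remark}
Our constants depend on $c$. We give no rate of convergence, and do not treat $np\to1$.
\end{remark}

\subsection{Related work}
The joint Poisson limit of the short cycle counts is classical; see~\cite[Ch.~4]{Bol}. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} found paths, and hence cycles, of linear length in both models for every $c>1$. Sharp estimates on $n-\circum$ for large $c$ are due to Frieze~\cite{Fri} for graphs and to Krivelevich, Lubetzky and Sudakov~\cite{KLS} for digraphs. Anastos and Frieze~\cite{AF1,AF2} proved that $\circum/n$ converges in both models when $c$ is large. The theorem of~\cite{AKL} combines these limits with a sprinkling result, which we also use.

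The closest earlier result is that of Anastos~\cite{Ana}, who proved~\eqref{eq:main} and the formula for weak pancyclicity for $\cG(n,c/n)$ with $c\geq20$. His proof describes a longest cycle exactly, by means of the strong $4$-core. This structure also underlies the central limit theorem of~\cite{AEKP}, and is not available for $c$ near $1$.

Recently, Bai, Wu and Yan~\cite{BWY} showed that $\circum(\cG(n,c/n))/n$ converges to a continuous function of $c$ for all $c$. Together with~\cite{AKL}, this gives the lengths up to $(1-\epsilon)\circum$ in the undirected model for every $c>1$. To our knowledge, Theorem~\ref{thm:main} is new for graphs when $1<c<20$, and for digraphs for every $c>1$.

\subsection{Proof techniques}
In \S\ref{sec:frac} we relax the longest cycle problem to a linear program with value $\circum+o(n)$, and show that it has an optimal dual solution that is bounded at most vertices. A different relaxation, by penalized systems of paths and cycles, is compared with $\circum$ in~\cite{BWY}.

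In \S\ref{sec:top} we use the dual to analyze a bounded tree, the \emph{gadget}, one of whose branches has a variable length $\lambda\in[K]$. Within a suitable class of gadgets, a nearly longest cycle uses this branch with negligible frequency when $\lambda=1$, and with frequency bounded below when $\lambda=K$. So the frequency jumps by a large factor from some $\lambda$ to $\lambda+1$. We may then pick one branch of length $\lambda+1$ on the cycle and many branches of length $\lambda$ off it. Their positions are exchangeable, so one of the latter is likely to be able to replace the former, which gives a cycle shorter by exactly one. Making several replacements at once yields error probabilities that are summable over all lengths. The double counting here is in the spirit of Fenner and Frieze~\cite{FF} and of the planting proof of the spread lemma~\cite{MNSZ}. The exact number of replacements is controlled by Frankl's version for codes~\cite{Fra} of the Frankl--Wilson theorem~\cite{FW}.

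Throughout, $G$ is drawn from either model with $np\to c>1$, and constants depend on $p$ only through $c$. Fix $\gamma_0>0$ such that $\circum(G)\geq\gamma_0n$ w.h.p. Let $\rho\in(0,1)$ solve $1-\rho=e^{-c\rho}$, and recall that $c(1-\rho)<1$. We omit rounding where it is immaterial.

\section{The fractional circumference}\label{sec:frac}

Let $H$ be a finite graph or digraph, and let $E_v$ be the set of edges meeting $v$. A \emph{passage} at $v$ is a pair of distinct edges in $E_v$; in a digraph, one must enter $v$ and the other must leave it. Let $P_v\subset\R^{E_v}$ be the convex hull of $0$ and the indicator vectors of the passages at $v$, and put
\[
\Phi(H):=\max\Big\{\sum_ex_e\;:\;x\in\R^{E(H)},\ x|_{E_v}\in P_v\text{ for all }v\Big\}.
\]
Then $\circum(H)\leq\Phi(H)\leq|V(H)|$, and $\Phi$ does not decrease when an edge is added or subdivided.

A \emph{pricing} assigns to the two ends of each edge $e=uv$ real numbers with $a(u,e)=-a(v,e)$. The \emph{cost} of a vertex $v$ is
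\begin{equation}\label{eq:cost}
s_v:=\max_{x\in P_v}\sum_{e\in E_v}x_e\big(\tfrac12+a(v,e)\big)
=\max\Big(0,\max_{\text{passages }\{e,e'\}}\big(1+a(v,e)+a(v,e')\big)\Big).
\end{equation}
Give each end of an edge its own variable, and dualize the constraints that the two ends agree. Linear programming duality then gives $\Phi(H)=\min_a\sum_vs_v$. A pricing that attains the minimum is \emph{optimal}.

The \emph{slack} of a cycle $C$ at $v$ is $s_v-1-a(v,e)-a(v,e')$ if $C$ uses the passage $\{e,e'\}$ at $v$, and is $s_v$ if $C$ avoids $v$. Slacks are nonnegative. Prices cancel along $C$, so under an optimal pricing
\begin{equation}\label{eq:slack}
\sum_v(\text{slack of $C$ at $v$})=\Phi(H)-|C|\,.
\end{equation}

We need two results on $\Phi(G)$. The first says that most prices can be kept bounded.

\begin{theorem}\label{thm:prices}
For every $\epsilon>0$ there are $\delta,\Lambda>0$ such that w.h.p.\ the following holds. Every $G'$ obtained from $G$ by deleting at most $\delta n$ edges has an optimal pricing in which, at all but $\epsilon n$ vertices, all prices lie in $[-\Lambda,\Lambda]$.
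\end{theorem}

The second accounts for all long cycle lengths except those near the top.

\begin{theorem}\label{thm:bulk}
For every $\epsilon>0$ and every sequence $\omega_n\to\infty$, w.h.p.\ $\llb\omega_n,\Phi(G)-\epsilon n\rrb\subset\sL(G)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:prices}}
A \emph{dart} is an edge with a direction of traversal: either direction in a graph, and the given one in a digraph. A \emph{walk} is a sequence of darts in which each starts where the previous one ends and uses a different edge from it. Given a pricing, let $\varphi(f)$ be the price at the head of the dart $f$. By~\eqref{eq:cost},
\begin{equation}\label{eq:potential}
\varphi(f')\geq\varphi(f)+1-s_v\qquad\text{whenever $f'$ follows $f$ at $v$.}
\end{equation}
In a graph we also have $\varphi(\bar f)=-\varphi(f)$, where $\bar f$ is the reverse of $f$. Conversely, any function on darts with these properties defines a pricing whose costs are at most the $s_v$.

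The \emph{core} of $G$ is its $2$-core in the undirected case, and its largest strong component in the directed case. A \emph{branch vertex} is a vertex of degree at least $3$ in the $2$-core. Distances ignore directions.

\begin{observation}\label{obs:local}
Let $\epsilon>0$.
\begin{enumerate}[(i)]
\item For every $R$ there is $\delta>0$ such that w.h.p.\ every set of at most $\delta n$ vertices has at most $\epsilon n$ edges within distance $R$.
\item There is $R$ such that w.h.p., for all but $\epsilon n$ edges $e$, every walk of $R$ edges that starts or ends with $e$ contains a core edge.
\item In the undirected case, there is $R$ such that w.h.p.\ all but $\epsilon n$ core edges start a path in the core that has at most $R$ edges and ends at a branch vertex.
\end{enumerate}
\end{observation}

\begin{proof}
W.h.p.\ $\sum_v\deg(v)^2=O(n)$, so (i) follows by applying Cauchy--Schwarz $R+1$ times.

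The graph $G$ converges locally in probability to the Poisson Galton--Watson tree (with $\Po(c)$ children of each direction in the directed case). Every core vertex is the middle of arbitrarily long walks. The density of the core tends to $\P(\Po(c\rho)\geq2)$ for graphs~\cite{Pit} and to $\rho^2$ for digraphs~\cite{Kar}. In each case this is the probability that the root of the tree lies on a bi-infinite path. Thus, for large $R$, the core differs in few vertices from the set of middles of walks with $2R$ edges. By (i), $G$ with its core marked converges locally to the tree with the union of its bi-infinite paths marked.

Say that a path $v_0v_1\cdots$ in the tree has a \emph{side branch} at $v_i$ if some infinite path, edge-disjoint from it, leads into $v_i$. The expected number of paths $v_0\cdots v_m$ descending from a given vertex with no side branch at $v_0,\ldots,v_{m-1}$ is at most $(c(1-\rho))^m$, which tends to $0$. So almost surely every infinite path has side branches at infinitely many vertices. From the first of these on it is marked, and in the undirected case the second is a branch vertex. The same holds with directions reversed. K\"onig's lemma now gives (ii) and (iii) in the tree with an almost surely finite $R$, and local convergence transfers them to $G$.
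\end{proof}

The main step is to control the prices on the core.

\begin{lemma}\label{lem:core}
For every $\epsilon>0$ there are $\delta,\Lambda_0>0$ such that w.h.p.\ the following holds. For every $G'$ obtained by deleting at most $\delta n$ edges, and every optimal pricing of $G'$, there is $g\in\R$ such that all but $\epsilon n$ edges of the core of $G$ lie in $G'$ and have $|\varphi-g|\leq\Lambda_0$ on their darts. In the undirected case $g=0$.
\end{lemma}

Let us first deduce the theorem. Take $R$ from Observation~\ref{obs:local}(ii) with $\epsilon/4$. Apply the lemma with a parameter so small that, by Observation~\ref{obs:local}(i), at most $\epsilon n/4$ edges lie within distance $R$ of an exceptional core edge. We may assume $g=0$, since in a digraph adding a constant to $\varphi$ changes no cost. Let $B$ be the set of edges of $G'$ that satisfy (ii) and are farther than $R$ from all exceptional core edges. It contains all but $\epsilon n/2$ edges of $G'$.

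Define the \emph{weight} of a walk $f_0,\ldots,f_m$ in $G'$ as the sum of $1-s_v$ over its $m$ transitions. It is at most $m$, and by~\eqref{eq:potential} it is at most $\varphi(f_m)-\varphi(f_0)$. If a walk starts and ends in $B$ and has more than $2R$ edges, then it has a dart with $|\varphi|\leq\Lambda_0$ among its first $R$, and another among its last $R$. Hence every walk that starts and ends in $B$ has weight at most $\Lambda:=2R+2\Lambda_0$. Set
\[
\psi(f):=\max\Big(\varphi(f)-\max\varphi,\ \sup\{\text{weights of walks that start in $B$ and end with $f$}\}\Big).
\]
This function is finite and satisfies~\eqref{eq:potential}. On the darts of $B$ it lies in $[0,\Lambda]$, as a single dart is a walk of weight $0$. In the undirected case, $f\mapsto-\psi(\bar f)$ also satisfies~\eqref{eq:potential}, and we replace $\psi(f)$ by $(\psi(f)-\psi(\bar f))/2$. We obtain a pricing with costs at most the $s_v$, which is therefore optimal. Its prices are bounded by $\Lambda$ on $B$, and Theorem~\ref{thm:prices} follows.

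\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem:core}}}]
We may assume $\epsilon$ is small, and we take $\delta$ sufficiently small in terms of $\epsilon$. The total cost is at most $n$. So by Observation~\ref{obs:local}(i) there is $\tau=\tau(\delta)$ such that at most $\delta n$ edges meet a vertex of cost above $\tau$.

Call $t\in\R$ a \emph{barrier} if at most $\delta n$ darts have $\varphi\in[t-\tau,t)$. There are w.h.p.\ at most $2cn$ darts, so every open interval of length $\Lambda_0:=\tau(\lceil2c/\delta\rceil+1)$ contains a barrier. Given a barrier $t$, let $Z$ consist of the deleted edges, the edges meeting a vertex of cost above $\tau$, and the edges having a dart with $\varphi\in[t-\tau,t)$. Then $|Z|\leq3\delta n$, and~\eqref{eq:potential} shows that
\begin{equation}\label{eq:barrier}
\text{along a walk in $G-Z$, once $\varphi\geq t$ holds, it holds for all later darts.}
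\end{equation}

\emph{Graphs.} Take a barrier $t\in(0,\Lambda_0)$, and let $H$ be the $2$-core of $G-Z$. In a connected graph of minimum degree at least $2$ that is not a cycle, there is a walk from any dart to its reverse. Since $\varphi(\bar f)=-\varphi(f)$, \eqref{eq:barrier} forces $|\varphi|<t$ on every component of $H$ that is not a cycle.

We obtain $H$ from the core by deleting $Z$ and then repeatedly deleting vertices of degree at most $1$. The latter deletions do not decrease the number of edges minus the number of vertices. Hence $\sum_v(\deg(v)-2)$ drops by at most $2|Z|$ from the core to $H$, and at most $2|Z|$ branch vertices lose a core edge. If a branch vertex loses none, then each path of the core that leaves it through vertices of core degree $2$ lies in $H$, in a component that is not a cycle. By Observation~\ref{obs:local}(iii) and (i), such paths cover all but $\epsilon n$ core edges when $\delta$ is small.

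\emph{Digraphs.} We claim that there is $\gamma=\gamma(c)>0$ such that, for every $\epsilon'>0$ and all small enough $\delta$, w.h.p.\ every set $W$ of at most $6\delta n$ vertices has the following properties.
\begin{enumerate}[(a)]
\item $G-W$ contains a path of length $\gamma n$.
\item For every $v\notin W$, the number of vertices reachable from $v$ in $G-W$ is less than $\gamma n/5$ or within $\epsilon'n$ of $\rho n$. The same holds for the number of vertices that reach $v$.
\end{enumerate}
There are $e^{O(\delta\log(1/\delta))n}$ sets $W$. So it suffices to bound the failure probability for a fixed $W$ by $e^{-\zeta n}$, with $\zeta>0$ independent of $\delta$.

For (a) we use depth-first search, as in~\cite{KS}. Fix $0<\gamma\leq\alpha$ with $c\alpha(1-3\alpha)>\alpha+\gamma$, and let $6\delta\leq\alpha$. Suppose (a) fails, and consider the moment when $\alpha n$ vertices are finished. All pairs from these to the unvisited vertices have been queried, which is at least $\alpha(1-3\alpha)n^2$ queries, and at most $(\alpha+\gamma)n$ queries have found an edge. Chernoff's bound gives the required estimate. For (b) we follow~\cite{Kar}. Exploring from $v$ shows that exactly $m$ vertices are reachable with probability at most
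\[
\P\big(\Bin(n-|W|-1,\,1-(1-p)^m)=m-1\big).
\]
For the excluded values of $m$, the quantity $|1-e^{-cm/n}-m/n|$ is bounded away from $0$, so Hoeffding's inequality applies once $\delta$ is small. This proves the claim.

Given a barrier $t$, let $W$ be the set of endpoints of $Z$, and take a path as in (a). By Observation~\ref{obs:local}(ii), its first and last quarters contain core edges, so its middle edge $f$ lies in the core. Suppose that $\varphi(f)\geq t$. By (b), the head of $f$ reaches at least $(\rho-\epsilon')n$ vertices in $G-W$. In $G$ it reaches at most $(\rho+\epsilon')n$ vertices, and these include the core. Thus it reaches all but $2\epsilon'n$ core vertices in $G-W$. If $\epsilon'$ and $\delta$ are small, then by~\eqref{eq:barrier} and Observation~\ref{obs:local}(i), all but $\epsilon n/2$ core edges lie in $G'$ and have $\varphi\geq t$. If instead $\varphi(f)<t$, the reversed argument gives the same conclusion with $\varphi<t$.

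Finally, let $g$ be a median of $\varphi$ over the core edges in $G'$, of which there are at least $\rho^2n/2$. Apply the last paragraph to a barrier in $(g-\Lambda_0,g)$ and to one in $(g,g+\Lambda_0)$. In both cases the large side is the side of $g$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bulk}}
We first round a fractional solution, by the dimension count familiar from the fractional matching polytope.

\begin{lemma}\label{lem:round}
Suppose that the undirected multigraph underlying $H$ has no more than $m$ edge-disjoint cycles. Then some family of at most $2m$ vertex-disjoint paths in $H$ covers at least $\Phi(H)$ vertices.
\end{lemma}

\begin{proof}
Two disjoint passages at $v$ can be re-paired into two other passages with the same union, so they are not adjacent vertices of $P_v$. Hence every edge of $P_v$ has direction $\mathbf1_e\pm\mathbf1_{e'}$.

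Let $x$ be an optimal extreme point of the program defining $\Phi(H)$, and let $q$ be the number of \emph{fractional} edges, those with $0<x_e<1$. Let $F_v$ be the smallest face of $P_v$ containing $x|_{E_v}$. The coordinates that vary on $F_v$ are exactly the fractional ones. Join two of them if they support the direction of an edge of $F_v$, and call the resulting connected components \emph{blocks}. A block has size $b\geq2$ and contributes at least $b-1\geq b/2$ to $\dim F_v$. The block sizes at all vertices sum to $2q$.

On the other hand, $\sum_v\dim F_v\leq q$. Otherwise some nonzero choice of directions in the faces $F_v$ would agree at both ends of each fractional edge, and $x$ would not be extreme. So every block has size $2$ and contributes exactly one dimension. It follows that $F_v$ is a product of segments, one for each block $\{e,e'\}$, given by $x_{e'}=x_e$ or by $x_{e'}=1-x_e$, with $x_e\in[0,1]$.

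The blocks link the fractional edges into edge-disjoint closed trails of the underlying multigraph, at most $m$ in number. In each trail choose an edge $e$, and give one of its ends a Bernoulli$(x_e)$ value. Propagate this value around the trail by the block relations, finishing at the other end of $e$. This selects a vertex of every $P_v$, and the expected number of $v$ that receive a passage is $\sum_ex_e=\Phi(H)$. Fix an outcome with at least this many, and keep the edges selected at both ends. They form disjoint paths (possibly trivial) and cycles covering those vertices. At most $m$ edges are selected at only one end, so there are at most $m$ paths. There are also at most $m$ cycles, and we delete one edge from each.
\end{proof}

We may assume that $\epsilon<\gamma_0/10$ and $\omega_n=o(n)$. Take $\delta,\Lambda$ from Theorem~\ref{thm:prices}, and decrease $\delta$ so that $2\delta(1+2\Lambda)\leq\epsilon$. Expose $G$ in three rounds $G'\subset G''\subset G$, where each of the last two adds every missing edge with probability $\delta/(3n)$. W.h.p.\ at most $\delta n$ edges are added in all.

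Take the pricing of $G'$ from Theorem~\ref{thm:prices} and truncate all its prices to $[-\Lambda,\Lambda]$. Truncation is odd, monotone and $1$-Lipschitz, so it turns a sum $a+a'$ into one that is at most $\max(0,a+a')$. Thus at most $\epsilon n$ costs change, and each rises by at most $1$. Give the edges of $G-G'$ price $0$; their endpoints then have cost at most $1+2\Lambda$. This shows that w.h.p.
\begin{equation}\label{eq:continuity}
\Phi(G)\leq\Phi(G')+2\epsilon n\,.
\end{equation}

The expected number of cycles of each fixed length in the multigraph underlying $G'$ is bounded, so w.h.p.\ Lemma~\ref{lem:round} applies to $G'$ with $m=o(n)$. We join the resulting paths by a standard sprinkling step, used also in~\cite{BWY}. Cut them into pieces of exactly $h$ vertices, for a large constant $h$, discarding $o(n)$ vertices. Draw an arc from one piece to another if the second round puts an edge from the last $\epsilon h$ vertices of the former to the first $\epsilon h$ vertices of the latter. This is a binomial random digraph on the pieces, and its average degree tends to infinity with $h$. By~\cite{KLS}, such a digraph w.h.p.\ has a cycle through a $(1-\epsilon)$-fraction of its vertices once the average degree is large enough. With~\eqref{eq:continuity}, w.h.p.
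\[
\circum(G'')\geq(1-\epsilon)(1-2\epsilon)\Phi(G')-o(n)\geq\Phi(G)-6\epsilon n\,.
\]

Finally, \cite[Thms.~3.1 and~3.2]{AKL} give the following for fixed $\delta'>0$ and $\omega\to\infty$: if each chord is added to an undirected or directed $L$-cycle independently with probability $\delta'/L$, then w.h.p.\ all lengths in $\llb\omega,L-\omega\rrb$ appear. Apply this to a longest cycle of $G''$ and the edges of the third round. W.h.p.\ $\llb\omega_n,\Phi(G)-7\epsilon n\rrb\subset\sL(G)$, and $\epsilon$ was arbitrary. \qed

\section{Cycle lengths near the circumference}\label{sec:top}

The remaining lengths are supplied by the next theorem.

\begin{theorem}\label{thm:top}
For every $\epsilon>0$ there is $\xi>0$ such that $\llb\Phi(G)-\xi n,\circum(G)\rrb\subset\sL(G)$ with probability at least $1-\epsilon-o(1)$.
\end{theorem}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}}]
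Given $\epsilon$, take $\xi$ from Theorem~\ref{thm:top} and apply Theorem~\ref{thm:bulk} with $\xi$. Then $\llb\omega_n,\circum(G)\rrb\subset\sL(G)$ with probability at least $1-\epsilon-o(1)$, hence w.h.p. As this holds for every $\omega_n\to\infty$,
\[
\lim_{m\to\infty}\liminf_{n\to\infty}\P\big(\llb m,\circum(G)\rrb\subset\sL(G)\big)=1\,.
\]
For fixed $m$, the numbers of cycles of lengths $3,\ldots,m$ converge to independent Poisson variables with means $\mu_3,\ldots,\mu_m$ (see~\cite[Ch.~4]{Bol} and~\cite[\S3.3]{AKL}). Since $\sum_ke^{-\mu_k}<\infty$, the convergence in total variation follows. It implies~\eqref{eq:main}, and summing over the girth gives the formula for weak pancyclicity.
\end{proof}

\subsection{Gadgets}
Let $d,K\geq2$ be constants. For $\lambda\in[K]$, the \emph{gadget} $\Gamma_\lambda$ is the following tree. A \emph{center} $u$ is joined to vertices $v_0,\ldots,v_4$ by five paths, the \emph{branches}. The branch to $v_0$ is \emph{special} and has $\lambda$ edges. The other four have $K$ edges each. Each $v_i$ also meets $2d$ leaf edges, divided into two \emph{bundles} of size $d$. In the directed case, the branches to $v_0,v_1,v_2$ point away from $u$ and the other two point towards $u$; at each $v_i$, one bundle enters and the other leaves.

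The vertices other than the leaves are \emph{inner}. A \emph{copy} of $\Gamma_\lambda$ in $G$ is an embedding under which the inner vertices meet no further edges of $G$. Each vertex is an inner vertex of at most $M=M(d,K)$ copies of gadgets.

Equip $G$ with the optimal pricing of least Euclidean norm. It is unique, so it does not depend on the vertex labels. Call a copy \emph{good} if every cycle that does not traverse two of its branches of length $K$ has total slack at least $1$ on its inner vertices. From~\eqref{eq:slack} we get the following.

\begin{observation}\label{obs:good}
Every cycle $C$ traverses two branches of length $K$ in all but at most $M(\Phi(G)-|C|)$ of the good copies.
\end{observation}

The next lemma is proved in \S\ref{sec:good}.

\begin{lemma}\label{lem:good}
For every $\epsilon>0$ there are $d,K$ such that, for each $\lambda\in\{1,K\}$, with probability at least $1-\epsilon-o(1)$ all but an $\epsilon$-fraction of the copies of $\Gamma_\lambda$ in $G$ are good.
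\end{lemma}

To \emph{plant} a list of gadgets in a graph $G_0$, add their inner vertices as new vertices and identify all their leaves with distinct, uniformly chosen vertices of $G_0$. The vertices of the resulting graph are labeled uniformly at random.

\begin{lemma}\label{lem:plant}
Plant $\Gamma_{\lambda_1},\ldots,\Gamma_{\lambda_m}$, where $m\leq\log^3n$, in a binomial random graph or digraph $G_0$ with edge probability $p$, so that the result $G^*$ has $n$ vertices.
\begin{enumerate}[(i)]
\item The total variation distance between $G^*$ and $G$ is $o(1)$.
\item W.h.p.\ $G^*$ has $\Theta(n)$ copies of each $\Gamma_\lambda$, and each copy meets $O(\log n)$ others.
\item Given $G^*$, the planted copies form a uniformly random tuple of pairwise vertex-disjoint copies of $\Gamma_{\lambda_1},\ldots,\Gamma_{\lambda_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability of obtaining a given graph $H$ with a given tuple of disjoint copies is proportional to $(p/(1-p))^{|E(H)|}$. This proves (iii). It also shows that $G^*$ has density $Y/\E Y$ with respect to $G$, where $Y$ counts these tuples.

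Let $X_\lambda$ count the copies of $\Gamma_\lambda$ in $G$. As $\Gamma_\lambda$ is a fixed tree, the usual moment computations give $\E X_\lambda=\Theta(n)$, $\operatorname{Var}X_\lambda=O(n)$ and $\E Y=(1+O(m^2/n))\prod_i\E X_{\lambda_i}$. W.h.p.\ the maximum degree is at most $\log n$, so each copy meets $O(\log n)$ others and $Y=\prod_i(X_{\lambda_i}-O(m\log n))$. By Chebyshev's inequality, w.h.p.\ $X_\lambda=(1+O(n^{-1/3}))\E X_\lambda$ for all $\lambda$. Hence $Y/\E Y\to1$ in probability, which gives (i) and then (ii).
\end{proof}

Suppose that we condition on a graph $G^*$ as in (ii) and on some of the planted copies. By (iii), the others are independent uniform copies conditioned on an event of probability $1-o(1)$. So Hoeffding's inequality applies to them, up to a factor of $2$.

\subsection{Proof of Theorem~\ref{thm:top}}
Let $\epsilon<1/100$; we will bound the failure probability by $5\epsilon+o(1)$. Take $d,K$ from Lemma~\ref{lem:good}. Put $\sigma=(\epsilon/K)^2$ and $\eta_K=1/5$, and for $\lambda=K-1,\ldots,1$ define
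\begin{equation}\label{eq:constants}
T_\lambda=\Big\lceil\frac{64}{\sigma\,\eta_{\lambda+1}^2}\Big\rceil\,,\qquad\eta_\lambda=\frac1{6T_\lambda}\,.
\end{equation}
The constant $\xi$ is chosen last, sufficiently small in terms of all of these.

Let $N=\lceil\log^2n\rceil$, and let $(\lambda_i)_{i\in[KN]}$ be a uniformly random vector that takes each value in $[K]$ exactly $N$ times. By Lemma~\ref{lem:plant}, we may assume that $G$ is obtained by planting $\Gamma_{\lambda_1},\ldots,\Gamma_{\lambda_{KN}}$ in $G_0$, where $G_0$ and the attachment points are independent of $(\lambda_i)$. Let $G^-$ be obtained from $G$ by shortening every planted special branch to a single edge. It is the result of planting $KN$ copies of $\Gamma_1$ in $G_0$, and has $n-O(N)$ vertices, so the lemmas above apply to it as well. Put
\[
S=\{i:\text{the $i$-th planted copy is good in }G^-\}\,,\qquad S_\lambda=\{i\in S:\lambda_i=\lambda\}\,.
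\]
Note that $S$ is determined by $G_0$ and the attachment points, and does not depend on $(\lambda_i)$.

For each $\ell\in\sL(G)$, let $C_\ell$ be a uniformly random $\ell$-cycle of $G$. Let $U_\lambda(\ell)$ be the number of $i\in S_\lambda$ whose special branch lies on $C_\ell$.

\begin{lemma}\label{lem:usage}
If $\xi$ is small enough, then with probability at least $1-2\epsilon-o(1)$ we have $|S_\lambda|\geq N/2$ for all $\lambda$, and
\[
U_1(\ell)\leq\eta_1N\,,\qquad U_K(\ell)\geq\eta_KN\qquad\text{for all $\ell\in\sL(G)$ with $\ell\geq\Phi(G)-\xi n$}\,.
\]
\end{lemma}

\begin{proof}
Condition on $(\lambda_i)$. With probability at least $1-2\epsilon-o(1)$, the graph $G^-$ satisfies the conclusion of Lemma~\ref{lem:good} for $\Gamma_1$, the graph $G$ satisfies it for $\Gamma_K$, and both satisfy Lemma~\ref{lem:plant}(ii). Each estimate below conditions on just one of the two graphs, assumed to have these properties, and fails with probability $e^{-\Omega(N)}=o(1/n)$. We may therefore take a union bound over $\ell$.

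First, given $G^-$, Hoeffding's inequality shows that $|S_\lambda|\geq(1-2\epsilon)N$ for each $\lambda$.

Next, condition on $G$ and $C_\ell$. By Observation~\ref{obs:good}, if $\xi$ is small then $C_\ell$ visits the center of at least a $(1-2\epsilon)$-fraction of the copies of $\Gamma_K$. The automorphisms of $\Gamma_K$ act transitively on the five branches in the undirected case, and on the three outgoing branches in the directed case. So $C_\ell$ uses the special branch of at least a $\frac{1-2\epsilon}3$-fraction of these copies. By Hoeffding's inequality it does so for at least $N/4$ planted ones. Hence $U_K(\ell)\geq N/4-2\epsilon N\geq N/5$.

Finally, let $C_\ell^-$ be the cycle of $G^-$ that corresponds to $C_\ell$. Condition on $G^-$ and on its planted copies with $\lambda_i>1$. These data determine $G$, up to labels, as a subdivision of $G^-$. So conditioning also on $C_\ell^-$ does not affect the law of the planted copies with $\lambda_i=1$. We have
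\[
\Phi(G^-)-|C_\ell^-|\leq\Phi(G)-\ell+K^2N\leq2\xi n\,.
\]
A cycle that uses the special edge of a copy of $\Gamma_1$ cannot traverse two of its other branches. By Observation~\ref{obs:good}, $C_\ell^-$ uses the special edge of at most $2M\xi n$ good copies of $\Gamma_1$. For small $\xi$ this is at most an $\eta_1/2$-fraction of all copies of $\Gamma_1$, and Hoeffding's inequality gives $U_1(\ell)\leq\eta_1N$.
\end{proof}

We will use the following special case of Frankl's theorem~\cite{Fra}, whose short proof we recall. Here $\dist$ denotes Hamming distance.

\begin{lemma}\label{lem:code}
Let $r$ be $1$ or a prime, and let $j=2r-1$. If no two points of $I\subset[T]^j$ are at distance exactly $r$, then $|I|\leq2^jT^{r-1}$.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Otherwise, for $y\in I$ define $f_y:[T]^j\to\mathbb F_r$ by $f_y(z)=\prod_{i=1}^{r-1}(\dist(y,z)-i)$. For $z\in I$, this is nonzero exactly when $z=y$, so the $f_y$ are linearly independent. Each is a sum of functions of at most $r-1$ coordinates, and such sums form a space of dimension at most $\binom j{r-1}T^{r-1}$.
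\end{proof}

Write $L=\circum(G)$. Let $r(1)=1$, and for $k\geq2$ let $r(k)$ be the largest prime not exceeding $\min(k,\log n)$. By Bertrand's postulate, $\frac12\min(k,\log n)\leq r(k)\leq k$. For $k\in[n]$ and $\lambda\in[K-1]$, let $\cB_{k,\lambda}$ be the event that $|S_\lambda|,|S_{\lambda+1}|\geq N/2$ and that, with $\ell=L-k+r(k)$,
\[
L-k\notin\sL(G)\,,\qquad\ell\in\sL(G)\,,\qquad U_\lambda(\ell)\leq\eta_\lambda N\,,\qquad U_{\lambda+1}(\ell)\geq\eta_{\lambda+1}N\,.
\]

\begin{lemma}\label{lem:descent}
For all large $n$, and all $k\in[n]$ and $\lambda\in[K-1]$, we have $\P(\cB_{k,\lambda})\leq2k\sigma^{r(k)}$.
\end{lemma}

The theorem follows from this lemma. Suppose that the conclusion of Lemma~\ref{lem:usage} holds and that some length in $\llb\Phi(G)-\xi n,L\rrb$ is missing. Let $L-k$ be the largest such length. Then $\ell=L-k+r(k)$ belongs to $\sL(G)$, and it satisfies $U_1(\ell)\leq\eta_1N$ and $U_K(\ell)\geq\eta_KN$. If $\lambda$ is the largest index below $K$ with $U_\lambda(\ell)\leq\eta_\lambda N$, then $\cB_{k,\lambda}$ occurs. Since $\sigma<e^{-6}$,
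\[
\sum_{\lambda,k}\P(\cB_{k,\lambda})\leq K\Big(\sum_{k\geq1}2k\sigma^{k/2}+2n^2\sigma^{(\log n)/2}\Big)\leq3K\sqrt\sigma+o(1)=3\epsilon+o(1)\,.
\]
The total failure probability is thus at most $5\epsilon+o(1)$, as required.

\begin{proof}[\textbf{\emph{Proof of Lemma~\ref{lem:descent}}}]
Write $r=r(k)$, $j=2r-1$, $T=T_\lambda$ and $\ell=L-k+r$, and note that $jT=o(N)$. When $|S_\lambda|,|S_{\lambda+1}|\geq N/2$, fill a $j\times T$ array as follows. Choose $z^*\in[T]^j$ uniformly. Put distinct uniformly random elements of $S_{\lambda+1}$ in the cells $(i,z^*_i)$, $i\in[j]$, and distinct uniformly random elements of $S_\lambda$ in all other cells. Say that a cycle has \emph{pattern} $z\in[T]^j$ if, among the special branches of the gadgets in the array, it uses exactly those in the cells $(i,z_i)$. Let $\cM$ be the event that $\cB_{k,\lambda}$ occurs and $C_\ell$ has pattern $z^*$. We bound $\P(\cM)$ from both sides.

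For the lower bound, condition on an outcome in $\cB_{k,\lambda}$ and on $z^*$, and fill the cells one at a time. Each element drawn from $S_{\lambda+1}$ has its special branch on $C_\ell$ with conditional probability at least $(\eta_{\lambda+1}N-j)/N\geq\eta_{\lambda+1}/2$. For an element drawn from $S_\lambda$, this probability is at most $\eta_\lambda N/(N/2-jT)\leq1/(2T)$. Therefore
\begin{equation}\label{eq:lower}
\P(\cM)\geq\Big(\frac{\eta_{\lambda+1}}2\Big)^j\Big(1-\frac1{2T}\Big)^{jT}\P(\cB_{k,\lambda})\geq\Big(\frac{\eta_{\lambda+1}}4\Big)^j\,\P(\cB_{k,\lambda})\,.
\end{equation}

For the upper bound, condition instead on $G_0$, the attachment points, the array, and the values $\lambda_i$ for $i$ outside the array. Then $z^*$ is still uniform on $[T]^j$. Indeed, changing which gadget in a row has the longer special branch produces an equally likely vector $(\lambda_i)$. It changes none of $S$, $|S_\lambda|$ and $|S_{\lambda+1}|$, so it leaves the probability of drawing the given array unchanged.

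Let $\widehat G$ be obtained from $G$ by giving all special branches in the array length $\lambda$. This graph is determined by the conditioning. Let $\widehat L$ be its circumference, and let $\sL_z$ be the set of lengths of its cycles with pattern $z$. Clearly $\widehat L\leq L$. A cycle of $\widehat G$ with pattern $z$ and length $w$ corresponds to a cycle of $G$ of length
\begin{equation}\label{eq:length}
w+j-\dist(z,z^*)\,.
\end{equation}
For an integer $w$, define
\[
I_w=\big\{z\in[T]^j:\ w\in\sL_z\,,\text{ and }w\notin\sL_y\text{ for all $y$ with }\dist(y,z)=r\big\}\,.
\]
These sets are also determined by the conditioning. No two points of $I_w$ are at distance $r$, so Lemma~\ref{lem:code} gives $|I_w|/T^j\leq2^jT^{-r}$.

Suppose that $\cM$ occurs, and put $w=\ell-j=L-k-r+1$. By~\eqref{eq:length}, $w\in\sL_{z^*}$. If also $w\in\sL_y$ for some $y$ at distance $r$ from $z^*$, then~\eqref{eq:length} gives a cycle in $G$ of length $\ell-r=L-k$, contrary to $\cB_{k,\lambda}$. Hence $z^*\in I_w$. Moreover $\widehat L-2k<w\leq\widehat L$, because $r\leq k$ and $\widehat L\leq L$. A union bound over these $2k$ values of $w$ yields
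\begin{equation}\label{eq:upper}
\P(\cM)\leq2k\cdot2^jT^{-r}\,.
\end{equation}
By~\eqref{eq:lower}, \eqref{eq:upper} and~\eqref{eq:constants}, we conclude that $\P(\cB_{k,\lambda})\leq2k(8/\eta_{\lambda+1})^{2r}T^{-r}\leq2k\sigma^r$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}}\label{sec:good}
Let $\alpha=\gamma_0/(4c)$, and choose $d\geq300/\alpha$ with $45e^{-2\alpha^2d}\leq\epsilon^2/2$. Take an integer $\Lambda$ from Theorem~\ref{thm:prices}, applied with $\epsilon^2/(20d)$. Put
\[
\kappa=10\Lambda+16\,,\qquad K=100\kappa\,.
\]
Let $G$ be obtained by planting one gadget $\Gamma_\lambda$ in $G_0$, where $\lambda\in\{1,K\}$. By Lemma~\ref{lem:plant} and Markov's inequality, it suffices to show that the planted copy is good with probability at least $1-\epsilon^2-o(1)$.

Call two distinct bundles \emph{compatible} if one is entering and the other is leaving; in the undirected case, any two distinct bundles are compatible. For compatible bundles $A,A'$, match their leaves in a fixed order and join the matched attachment points by new edges $e_1,\ldots,e_d$. In the directed case these edges start at the leaves of the entering bundle. Let $x=x^{A,A'}$ be an optimal solution for $\Phi(G_0+e_1+\cdots+e_d)$, chosen as a function of that graph. Consider the following two events.
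\begin{enumerate}[(I)]
\item In the optimal pricing of $G_0$ given by Theorem~\ref{thm:prices}, all prices at the $10d$ attachment points lie in $[-\Lambda,\Lambda]$.
\item For every compatible pair, none of the $e_i$ is already in $G_0$, and $\sum_ix_{e_i}\geq\alpha d$.
\end{enumerate}
Event (I) fails with probability at most $\epsilon^2/2+o(1)$. As for (II), the $e_i$ are w.h.p.\ new. Given this and the graph $G_0+e_1+\cdots+e_d$, they form a uniformly random tuple of disjoint edges of it. W.h.p.\ this graph has at most $2cn$ edges, maximum degree at most $\log n$, and $\Phi\geq\gamma_0|V(G_0)|$. So the $e_i$ are within $o(1)$ in total variation of independent uniform edges, and the average of $x$ is at least $2\alpha-o(1)$. There are at most $45$ compatible pairs, so by Hoeffding's inequality (II) fails with probability at most $\epsilon^2/2+o(1)$. We now show that (I) and (II) together make the copy good.

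We begin by extending the pricing in (I) to $G$. Give each leaf edge the price $-\Lambda-1$ at its attachment point, which changes no cost in $G_0$. Give the $h$-th edge of each branch, counted from $v_i$, the price $h$ at its end nearer to $u$. Then the vertices strictly inside the branches have cost $0$, the center has cost at most $2K+1$, and each $v_i$ has cost at most $2\Lambda+3$. Hence $\Phi(G)\leq\Phi(G_0)+2K+\kappa$.

From now on, use the optimal pricing of $G$ of least norm. Let $\Sin$ and $\Sout$ be the total costs of the inner vertices and of $V(G_0)$, so that $\Sin+\Sout=\Phi(G)$. Restricting the pricing to $G_0$ shows that $\Sout\geq\Phi(G_0)$. It follows that
\begin{equation}\label{eq:inout}
\Sin\leq2K+\kappa\,,\qquad\Sout\leq\Phi(G_0)+3K\,.
\end{equation}

For a leaf edge $e$, let $b(e)$ be its price at its inner end, and for a bundle $A$ let $b(A)=\max_{e\in A}b(e)$. Let $A,A'$ be compatible. Identify each end of each $e_i$ with the leaf edge at that attachment point. Then $x^{A,A'}$ gives a point of $P_v$ at every $v\in V(G_0)$. Summing~\eqref{eq:cost} over these vertices, we get
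\[
\Sout\geq\Phi(G_0+e_1+\cdots+e_d)-\big(b(A)+b(A')\big)\sum_ix_{e_i}\,.
\]
The first term on the right is at least $\Phi(G_0)$. So~\eqref{eq:inout} and (II) give
\begin{equation}\label{eq:bundles}
b(A)+b(A')\geq-\frac{3K}{\alpha d}\geq-\kappa\qquad\text{for all compatible $A,A'$}\,.
\end{equation}

A \emph{route} is a path between two leaves of the gadget. If it has $h$ inner vertices and end edges $e,e'$, its \emph{value} is $h+b(e)+b(e')$. This is the sum, over its inner vertices, of $1$ plus the two prices used there. So the values of vertex-disjoint routes sum to at most $\Sin$.

By~\eqref{eq:bundles}, there is a route of value at least $2K-\kappa$ that runs from either one of $v_3,v_4$ through $u$ to either one of $v_1,v_2$. In particular,
\begin{equation}\label{eq:inlower}
\Sin\geq2K-\kappa\,.
\end{equation}
Each $v_i$ is avoided by one of these four routes. So by~\eqref{eq:inout}, a route whose only inner vertex is $v_i$ has $b(e)+b(e')\leq2\kappa$. In particular $b(A)+b(\bar A)\leq2\kappa$, where $\bar A$ is the other bundle at the same vertex as $A$. Any other route has its end edges in compatible bundles $A,A'$ at different vertices. Then $\bar A,\bar A'$ are compatible too, and
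\[
b(A)+b(A')=\big(b(A)+b(\bar A)\big)+\big(b(A')+b(\bar A')\big)-\big(b(\bar A)+b(\bar A')\big)\leq5\kappa\,.
\]
Thus the value of every route exceeds its number of inner vertices by at most $5\kappa$.

Finally, let $C$ be a cycle that does not traverse two branches of length $K$. It meets the inner vertices in at most five disjoint routes, since each route contains some $v_i$. As $\lambda\in\{1,K\}$, these routes have at most $K+5$ inner vertices in all. The total slack of $C$ on the inner vertices is $\Sin$ minus the sum of the values of these routes. By~\eqref{eq:inlower}, it is at least
\[
(2K-\kappa)-(K+5)-25\kappa=74\kappa-5\geq1\,.
\]
So the planted copy is good. \qed

\end{document}
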